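\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\ot}{\mathbin{\hat\otimes}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dual systems and trace-class perturbations]{Dual systems and trace-class perturbations of noncommuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a self-adjoint family generating a type $\mathrm{II}_1$ factor. We prove that if $x$ has a real dual system, then in every normal representation $x$ is unitarily equivalent to a direct summand of each of its summable trace-class perturbations. This extends a theorem of Ma, Shi and Wang from free semicircular families to $q$-Gaussian tuples and to all free families with bounded densities. In the opposite direction, we prove a dichotomy for arbitrary self-adjoint $n$-tuples, $n\ge2$. Either the generic trace-class perturbation is irreducible, or all trace-class perturbations share a direct summand that generates a type $\mathrm{II}_1$ factor and has a dual system. This leads to a necessary and sufficient condition for stability. A free tuple generating a type $\mathrm{II}_1$ factor is stable exactly when all its entries have bounded densities.
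\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Weyl, von Neumann and Kuroda \cite{Kur}, a self-adjoint operator on a separable Hilbert space becomes diagonal after a perturbation of small Schatten $p$-norm, for any $p>1$. The trace class is different: Kato \cite{Kato} and Rosenblum \cite{Ros} showed that an absolutely continuous self-adjoint operator is a direct summand of each of its self-adjoint trace-class perturbations. Voiculescu \cite{V79} developed the analogous theory for commuting tuples.

Ma, Shi and Wang \cite{MSW} recently found such a theorem for the free semicircular family $\{s_j\}$ on the full Fock space. They proved that if $K_j=K_j^*$ and $0<\gamma=\sum_j\|K_j\|_1<\infty$, then $\{s_j+K_j\}$ contains $\{s_j\}$ with a multiplicity in $[1,1+\gamma)$. They also described the complementary summand. In this paper we determine which generating tuples of type $\mathrm{II}_1$ factors persist in this way.

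Let $(\M,\tau)$ be a type $\mathrm{II}_1$ factor generated by a self-adjoint family $x=\{x_j\}_{j\in\Lambda}$. Let $\Omega$ be the trace vector of $L^2=L^2(\M,\tau)$, and let $P_\Omega$ be the projection onto $\mathbb C\Omega$. A \emph{dual system} for $x$ is a family of bounded skew-adjoint operators $T_j$ on $L^2$ such that
\[
[x_i,T_j]=\delta_{ij}P_\Omega\qquad(i,j\in\Lambda).
\]
Up to a scalar factor, this is Voiculescu's definition \cite[Section~5]{V98}. We call the system \emph{real} if every $T_j\Omega$ is a self-adjoint element of $L^2$.

For a self-adjoint family $X=\{X_j\}_{j\in\Lambda}$ on a Hilbert space, there is a largest reducing subspace on which $x_j\mapsto X_j$ extends to a normal representation of $\M$. We write $m(X)$ for its Murray--von Neumann dimension. If $m(X)>0$, then $\M$ is a central summand of $W^*(X)$.

\begin{theorem}\label{thm:KR}
Suppose that $x$ has a real dual system $\{T_j\}$. Let $\HH$ be a normal $\M$-module, and let $K=\{K_j\}$ be self-adjoint trace-class operators on $\HH$ with
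\[
\gamma=\sum_{j\in\Lambda}\|T_j\|\,\|K_j\|_1<\infty.
\]
Then there is an isometry $V$ on $\HH$ with $(x_j+K_j)V=Vx_j$ for all $j$, and
\[
\dim_\M\HH\le m(x+K)\le\dim_\M\HH+\gamma.
\]
\end{theorem}

The setting of \cite{MSW} is $x_j=s_j$ and $\HH=L^2$, where $\|T_j\|=1$. Theorem~\ref{thm:KR} also covers free families with bounded densities, $q$-Gaussian $n$-tuples for all $|q|<1$, and semicircular regularizations of arbitrary tracial $n$-tuples, $n\ge2$; see Lemma~\ref{lem:examples}.

Halmos \cite{Hal} proved that irreducible operators are norm dense, and Herrero \cite[Lemma~4.33]{Her} proved their density in the Schatten $p$-norms, $p>1$. Fang, Jiang, Ma, Shen, Shi and Wang \cite{F+} showed that several classes of operators lie in their trace-norm closure. By \cite{MSW}, the operator $s_1+\mathbf is_2$ does not. Our second theorem shows that every operator outside this closure contains a tuple with a dual system. The \emph{perturbation class} of a self-adjoint $n$-tuple is the set of its self-adjoint trace-class perturbations, with the metric given by $\|K\|_1=\sum_j\|K_j\|_1$.

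\begin{theorem}\label{thm:dich}
Let $\XX$ be the perturbation class of a bounded self-adjoint $n$-tuple, $n\ge2$, on a separable infinite-dimensional Hilbert space. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The irreducible tuples form a dense $G_\delta$ subset of $\XX$.
\item[(b)] There is a tuple $x$, generating a type $\mathrm{II}_1$ factor and having a dual system, which is unitarily equivalent to a direct summand of every member of $\XX$.
\end{enumerate}
In case \textup{(b)}, the joint distribution of $x$ is determined by $\XX$.
\end{theorem}

A dual system implies finite free Fisher information \cite{V98}, which excludes property $\Gamma$ \cite{D10}. Hence an operator $T$ is a trace-norm limit of irreducible operators unless $W^*(T)$ has a summand that is a type $\mathrm{II}_1$ factor without property $\Gamma$. This applies whenever $W^*(T)$ is properly infinite or injective.

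Call $x$ \emph{rigid} if, for every bounded sequence $B_k\in\mathcal B(L^2)$ with $\sum_j\|[x_j,B_k]\|_1\to0$, there is a bounded sequence $a_k\in\M$ with $\|B_k\Omega-a_k\Omega\|\to0$.

\begin{theorem}\label{thm:iff}
Let $x=(x_1,\dots,x_n)$ generate a type $\mathrm{II}_1$ factor acting on $L^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $x$ is not a trace-norm limit of irreducible tuples.
\item[(ii)] $x$ is unitarily equivalent to a direct summand of every member of its perturbation class.
\item[(iii)] $x$ has a dual system and is rigid.
\end{enumerate}
\end{theorem}

We do not know whether (iii) implies the existence of a real dual system. For free tuples the criterion is explicit.

\begin{corollary}\label{cor:free}
Let $x_1,\dots,x_n$ be free self-adjoint generators of a type $\mathrm{II}_1$ factor on a separable Hilbert space. If the distribution of every $x_j$ has a bounded density, then $x$ is unitarily equivalent to a direct summand of every member of its perturbation class. Otherwise the generic member of that class is irreducible.
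\end{corollary}

So absolute continuity, which suffices for one operator, does not suffice for free pairs. For example, $s_1^3+\mathbf is_2$ is a trace-norm limit of irreducible operators, although it generates the same factor as $s_1+\mathbf is_2$.

Section~\ref{sec:pre} extends the tracial functional of \cite{MSW} to real dual systems. Section~\ref{sec:finite} treats finite-rank perturbations and shows that a local lower bound on multiplicity is global. We prove Theorem~\ref{thm:KR} in Section~\ref{sec:trace}. In Section~\ref{sec:generic}, a category argument produces the common summand. In Section~\ref{sec:dual}, we construct its dual system and prove the remaining results.

\section{Preliminaries}\label{sec:pre}

We identify $a\in\M$ with $a\Omega$ and write $R_a\xi=\xi a$ and $J\xi=\xi^*$. The norms of $L^2$ and $L^1=L^1(\M,\tau)$ are $\|\cdot\|_2$ and $\|\cdot\|_{L^1}$, while $\|\cdot\|_1$ is the trace-class norm. The operator $\alpha\ot\beta$ sends $\xi$ to $\langle\xi,\beta\rangle\alpha$. Modules are normal Hilbert $\M$-modules, submodules are closed, and $\dim$ means $\dim_\M$. All perturbations are self-adjoint.

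\subsection{Intertwiners and multiplicity}

Let $X$ be a self-adjoint family on $\HH$. An \emph{intertwiner} for $X$ is a bounded operator $Y$ from a module to $\HH$ with $X_jY=Yx_j$ for all $j$. Then $Y^*Y$ commutes with $\M$, so the polar part of $Y$ is again an intertwiner.

Let $z_X$ project onto the closed span of the ranges of all intertwiners. This span is invariant under $W^*(X)$ and $W^*(X)'$, so $z_X$ is central in $W^*(X)$. By maximality, $z_X=\sum_iV_iV_i^*$ for partially isometric intertwiners $V_i\colon L^2\to\HH$. Thus $z_X\HH$ is a module on which $x_j$ acts as $X_j$, and $m(X)=\dim z_X\HH$.

For $\xi\in\HH$, define $h_X(\xi)\in L^1_+$ by
\[
\tau(h_X(\xi)a)=\langle az_X\xi,z_X\xi\rangle\qquad(a\in\M).
\]
For example, $h_x(\xi)=\xi\xi^*$ on $L^2$. The map $h_X$ is additive over orthogonal reducing subspaces, $\tau(h_X(\xi))\le\|\xi\|^2$, and
\begin{equation}\label{eq:lip}
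\|h_X(\xi)-h_X(\eta)\|_{L^1}\le(\|\xi\|+\|\eta\|)\|\xi-\eta\|.
\end{equation}
With $h=h_X(\xi)$, the map $ah^{1/2}\mapsto az_X\xi$ identifies $L^2\supp h$ with the submodule generated by $z_X\xi$. In particular, a vector fixed by a projection $f\in\M$ generates a submodule of dimension at most $\tau(f)$.

\subsection{Real dual systems}

Let $\partial_j$ be the free difference quotients on noncommutative polynomials, which we evaluate at $x$. Put $D_j=(\mathrm{id}\otimes\tau)\partial_j$ and $D_j'=(\tau\otimes\mathrm{id})\partial_j$. Inspection of monomials gives $D_iD_j'=D_j'D_i$. The \emph{conjugate variable} $\xi_j\in L^2$, if it exists, is the self-adjoint element with $\tau(\xi_jp)=\tau(D_jp)$ for all polynomials $p$. By the Leibniz rule,
\begin{equation}\label{eq:leib}
\tau(\xi_jpq)=\tau((D_j'p)q)+\tau(pD_jq).
\end{equation}
For a dual system, write $T_j'=JT_jJ$, so that $[R_{x_i},T_j']=\delta_{ij}P_\Omega$.

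\begin{lemma}\label{lem:commute}
If the dual system is real, then $[T_i,T_j']=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $\xi_j=2T_j\Omega$. Since $[p,T_j]\Omega=D_jp$, we have
\begin{equation}\label{eq:T}
T_jp=\tfrac12p\xi_j-D_jp,\qquad T_j'p=\tfrac12\xi_jp-D_j'p.
\end{equation}
The relation $\langle T_jp,\Omega\rangle=-\langle p,T_j\Omega\rangle$ now says that $\xi_j$ is the conjugate variable. Expanding by \eqref{eq:T} and \eqref{eq:leib}, we find that $\tau((T_jq)(T_ip))$ and $\tau((T_i'q)(T_j'p))$ both equal
\[
\tfrac14\tau(q\xi_jp\xi_i)-\tfrac12\tau(qD_j'D_ip)-\tfrac12\tau(pD_i'D_jq).
\]
By skew-adjointness, this gives $\langle T_j'T_ip,q^*\rangle=\langle T_iT_j'p,q^*\rangle$.
\end{proof}

The operators \eqref{eq:T} occur in \cite{Shl,D10}. The following examples are essentially known \cite{V98,D10,D14}; we verify them in the form needed here.

\begin{lemma}\label{lem:examples}
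A real dual system exists in each of the following cases.
\begin{enumerate}
\item The $x_j$ are free and have bounded densities $\rho_j$. Here $\|T_j\|\le\pi\|\rho_j\|_\infty$.
\item $x_j=y_j+\varepsilon s_j$, where $\varepsilon>0$ and $s$ is a free semicircular family free from the self-adjoint family $y$.
\item The conjugate variables exist, $\xi_j\in\operatorname{dom}\bar\partial_j$, and $\bar\partial_j\xi_j\in\M\bar\otimes\M$.
\end{enumerate}
\end{lemma}

Condition (3) holds for $q$-Gaussian $n$-tuples, $|q|<1$, by \cite[Theorem~1.1]{MS}. For $2\le|\Lambda|<\infty$, factoriality is automatic in all three cases \cite{D10}.

\begin{proof}
(1) Write $L^2=\KK\otimes L^2(\rho_j)$, where $\KK$ is spanned by $\Omega$ and the reduced words whose last letter is not from $W^*(x_j)$. Let $T_j=1\otimes H$, where
\[
Hf(s)=\mathrm{p.v.}\int\frac{f(t)\rho_j(t)}{s-t}\,dt.
\]
Then $H$ is skew-adjoint, $\|H\|\le\pi\|\rho_j\|_\infty$, and $H1$ is real. Each $x_i$ acts on the first tensor factor only, except that $x_j$ is multiplication by $s$ on $\Omega\otimes L^2(\rho_j)$. There $[s,H]f=\int f\rho_j$.

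(2) Construct as in (1) the operator dual to $s_j$ on $L^2(W^*(y,s))$. It commutes with $y$. Compress it to $L^2(W^*(x))$ and divide by $\varepsilon$.

(3) Let $Sp=p\xi_j-D_jp=\partial_j^*(p\otimes1)$. Then $\tau(Sp)=0$ and $S(x_ip)=x_iSp-\delta_{ij}\tau(p)$. Hence $\langle S(x_ip),Sq\rangle=\langle Sp,S(x_iq)\rangle$, and
\[
\|Sp\|_2^2=\langle S(p^*p),\xi_j\rangle=\langle p^*p\otimes1,\bar\partial_j\xi_j\rangle\le\|\bar\partial_j\xi_j\|\,\|p\|_2^2.
\]
Take $T_j=(S-S^*)/2$. Since $S^*\Omega=0$, we have $T_j\Omega=\xi_j/2$.
\end{proof}

\subsection{The commutant modulo the trace class}

Fix a dual system. After rescaling the generators, we may assume $\|T_j\|=1$. Let $\mathcal E$ be the $*$-algebra of all $A\in\mathcal B(L^2)$ with $\sum_j\|[x_j,A]\|_1<\infty$, and put
\[
\omega(A)=\langle A\Omega,\Omega\rangle,\qquad\varphi(A)=\omega(A)+\sum_j\Tr([x_j,A]T_j').
\]
Given Lemma~\ref{lem:commute}, the next proof follows that of \cite[Proposition~2.3]{MSW}.

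\begin{proposition}\label{prop:trace}
For $A\in\M'$ and $B\in\mathcal E$,
\begin{equation}\label{eq:almost}
|\omega([A,B])|\le2\|A\|\sum_j\|[x_j,B]\|_1.
\end{equation}
If the dual system is real, then $\varphi$ is tracial on $\mathcal E$.
\end{proposition}

\begin{proof}
For $A,B\in\mathcal E$,
\begin{equation}\label{eq:comm}
\varphi([A,B])=\omega([A,B])+\sum_j\Tr\bigl([x_j,A][B,T_j']+[x_j,B][T_j',A]\bigr).
\end{equation}
Let $\mathcal F$ consist of those $A$ for which this vanishes for all $B$. It is an algebra, because $[AA',B]=[A,A'B]+[A',BA]$. By \eqref{eq:comm}, it is closed under bounded weak limits $A_\lambda\to A$ with $\sum_j\|[x_j,A_\lambda-A]\|_1\to0$.

For $A=R_{x_i}$, the right side of \eqref{eq:comm} is $\omega([R_{x_i}-x_i,B])=0$. Kaplansky's theorem gives $\M'\subseteq\mathcal F$, and \eqref{eq:almost} follows. Now let the system be real. For $A=T_i$, the right side is $\omega([T_i-T_i',B])$ by Lemma~\ref{lem:commute}. This is zero, since $T_i-T_i'$ is skew-adjoint and kills $\Omega$. Thus $T_i\in\mathcal F$.

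Given $A\in\mathcal E$, write $[x_j,A]=\sum_{j(l)=j}\alpha_l\ot\beta_l$ with $g=\sum_l(\alpha_l^*\alpha_l+\beta_l^*\beta_l)\in L^1$. Let $e=\chi_{[0,t]}(g)$. The rows $(R_{\alpha_le})_l$ and $(R_{\beta_le})_l$ have norm at most $\sqrt t$. Hence
\[
A_t=\sum_lR_{\alpha_le}T_{j(l)}R_{\beta_le}^*
\]
converges boundedly and weakly, and its commutators with the $x_j$ converge in the summed trace norm to $R_e[x_j,A]R_e$. So $A_t\in\mathcal F$ and $R_eAR_e-A_t\in\M'$, whence $R_eAR_e\in\mathcal F$. Letting $t\to\infty$ gives $A\in\mathcal F$.
\end{proof}

\section{Finite-rank perturbations}\label{sec:finite}

The first lemma is a version of the dimension count in \cite[Lemma~4.2]{MSW}.

\begin{lemma}\label{lem:count}
Let $X$ be a self-adjoint family on $\HH$, and let $K_j=\sum_{j(l)=j}\alpha_l\ot\beta_l$ be self-adjoint, where $1\le l\le r$. Suppose that there are bounded $Y_l\colon L^2\to\HH$ and $\zeta_l\in L^2$ with
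\[
X_jY_l-Y_lx_j=\delta_{j,j(l)}\,\alpha_l\ot\zeta_l\qquad(j\in\Lambda).
\]
Then $m(X+K)\ge m(X)-\sum_l\|\zeta_l-\Omega\|_2^2$.
\end{lemma}

\begin{proof}
Write $\overline{\M\zeta_l}=L^2e_l$. Then $\tau(1-e_l)\le\|\zeta_l-\Omega\|_2^2$. Let $\HH_0\subseteq z_X\HH$ be a submodule with $\dim\HH_0<\infty$. On $\HH_0\oplus\bigoplus_lL^2e_l$, define $Wy=y_0+\sum_lY_ly_l$. With $\zeta_l$ placed in the $l$-th summand,
\[
(X_j+K_j)W-Wx_j=\sum_{j(l)=j}\alpha_l\ot(\zeta_l+W^*\beta_l).
\]
Let $\LL$ be the orthogonal complement of the submodule generated by the $r$ vectors $\zeta_l+W^*\beta_l$. Then $W|_\LL$ is an intertwiner for $X+K$. Its kernel is a submodule orthogonal to every $\zeta_l$, so it lies in $\HH_0$ and is zero. Thus $m(X+K)\ge\dim\LL\ge\dim\HH_0-\sum_l\tau(1-e_l)$.
\end{proof}

Conversely, intertwiners produce solutions of these commutator equations.

\begin{lemma}\label{lem:couple}
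Let $X'$ be a self-adjoint family on $\HH'$. Let $\alpha\in\HH'$, $i\in\Lambda$, $c>0$, and let $q\in\M$ be a projection. On $\HH'\oplus L^2q$, put
\[
X_j=(X_j'\oplus x_j)+\delta_{ij}c(\alpha\ot q+q\ot\alpha).
\]
Then there are $Y\colon L^2\to\HH'$ and $\zeta\in L^2$ such that
\[
X_j'Y-Yx_j=\delta_{ij}\alpha\ot\zeta,\qquad\|Y\|\le1/c,\qquad\|\zeta-q\|_2^2\le\|h_X(q)-q\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=h_X(q)^{1/2}$. The last estimate is the Powers--St{\o}rmer inequality. The partially isometric intertwiner $V\colon a\zeta\mapsto az_Xq$ satisfies $V^*q=\zeta$. Take $Y=-c^{-1}P_{\HH'}V$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\Lambda$ be finite and $0<c<\infty$. If $m\ge c$ on a nonempty open subset of a perturbation class $\XX$, then $m\ge c$ on all of $\XX$.
\end{proposition}

\begin{proof}
Given $X\in\XX$, choose a finite-rank $K$ with $X+K$ in the open set. Let $\alpha_1,\dots,\alpha_r$ span the ranges of the $K_j$. For distinct $t_1,\dots,t_N$ close to $1$, there are isometric intertwiners $V_i$ for $X+t_iK$, defined on modules of dimension $c$. On the direct sum of these modules, let $W=(V_1,\dots,V_N)$ and $\Theta=\operatorname{diag}(t_i)$. Then
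\[
X_jW-Wx_j=-K_jW\Theta.
\]
Let $\LL_0$ be the largest submodule orthogonal to all $\Theta W^*\alpha_l$. Then $\dim\LL_0\ge Nc-r$, and $W|_{\LL_0}$ is an intertwiner for $X$. Define $\LL_{s+1}=\LL_s\cap\ker(W\Theta^{-s})$.

Suppose inductively that $\LL_s$ is a submodule with $\Theta^{-s}\LL_s\subseteq\LL_0$. Then $W\Theta^{-s}|_{\LL_s}$ is an intertwiner for $X$, so $\LL_{s+1}$ is a submodule of codimension at most $m(X)$ in $\LL_s$. The submodule $\Theta^{-s-1}\LL_{s+1}$ is killed by $W\Theta$, so it lies in $\LL_0$, and the induction continues.

Finally, $\LL_N=0$ because the Vandermonde matrix $(t_i^{-s})$ is invertible. Hence $Nc-r\le Nm(X)$. Let $N\to\infty$.
\end{proof}

\section{Trace-class perturbations}\label{sec:trace}

In this section $x$ has a real dual system. Multiplying $x_j$ and $K_j$ by $\|T_j\|$, we assume $\|T_j\|=1$. On a module $\bigoplus_kL^2e_k$, let $L_j$ be the direct sum of the compressions of $T_j'$, and let $\Omega_k$ be the vector $e_k$ in the $k$-th summand.

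\begin{lemma}\label{lem:dim}
Let $\HH=\bigoplus_{k=1}^NL^2e_k$ and $X=x+K$, where $\sum_j\|K_j\|_1<\infty$. For every projection $E\le z_X$ in $W^*(X)'$,
\[
\dim E\HH=\sum_{k=1}^N\|E\Omega_k\|^2+\sum_j\Tr([K_j,L_j]E).
\]
\end{lemma}

\begin{proof}
Both sides are completely additive in $E$. We may therefore assume $E=VV^*$ for a partially isometric intertwiner $V\colon L^2\to\HH$. Its coordinates $V_k$ lie in $\mathcal E$, and $V^*V\in\M'$. By Proposition~\ref{prop:trace},
\[
\dim E\HH=\varphi(V^*V)=\sum_k\varphi(V_kV_k^*)=\sum_k\|E\Omega_k\|^2+\sum_j\Tr([x_j,E]L_j).
\]
Now use $[x_j,E]=[E,K_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KR}]
Put $X=x+K$. If $\dim\HH<\infty$, the upper bound follows from Lemma~\ref{lem:dim} with $E=z_X$, since
\[
|\Tr([K_j,L_j]z_X)|\le\|[z_X,K_j]\|_1=\tfrac12\|[2z_X-1,K_j]\|_1\le\|K_j\|_1.
\]
The ranges of the $K_j$ lie in a countably generated submodule, and $X=x$ on its complement. So we may assume that $\HH$ is countably generated. The isometry then exists once $m(X)\ge\dim\HH$.

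Suppose that $m(X)<\dim\HH$. Write $\HH=\bigoplus_{k\ge1}L^2e_k$ in such a way that, for some $N$, we have $d=\sum_{k\le N}\tau(e_k)>m(X)$ and $e_k\in\{0,1\}$ for $k>N$. Fix a projection $e\in\M$ with $0<\tau(e)\le d-m(X)$. Choose finitely many generators $\theta_i$ of the module $z_X\HH$, and projections $f_i\in\M$, with $f_i\theta_i=\theta_i$ in that module and $\sum_i\tau(f_i)=m(X)$.

For $\nu\ge N$, let $\HH_\nu=\bigoplus_{k\le\nu}L^2e_k$. Choose families $K^\nu$ with $\sum_j\|K_j^\nu-K_j\|_1\to0$, each built from finitely many operators $\pm A\Omega\ot A\Omega$, where $A\colon L^2\to\HH_\nu$ is a bounded module map. Let $X^\nu=(x+K^\nu)|_{\HH_\nu}$ and $z_\nu=z_{X^\nu}$. Lemma~\ref{lem:count}, with the operators $AT_j$ and $\zeta_l=\Omega$, gives $m(X^\nu)\ge\dim\HH_\nu$.

In the module $z_\nu\HH_\nu$, consider the submodule generated by the vectors $f_iz_\nu\theta_i$ and $z_\nu\Omega_k$, $N<k\le\nu$. Its complement has dimension at least $d-m(X)$. Hence there are intertwiners $V_\nu\colon L^2\to\HH_\nu$ for $X^\nu$ with
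\[
V_\nu^*V_\nu=R_e,\qquad f_iV_\nu^*\theta_i=0,\qquad V_\nu^*\Omega_k=0\quad(k>N).
\]
Let $a_\nu\in\M$ be any contractions, and let $Y$ be a weak cluster point of $V_\nu R_{a_\nu}$. Then $Y$ is an intertwiner for $X$, and $Y^*\theta_i=f_iY^*\theta_i=0$. Thus $Y^*$ vanishes on $z_X\HH$, so $Y=0$. Since the $a_\nu$ are arbitrary,
\begin{equation}\label{eq:measure}
\|V_\nu^*\eta\|_{L^1}\to0\qquad(\eta\in\HH).
\end{equation}

Let $G=\sum_{k\le N}\Omega_k\ot\Omega_k+\sum_j[K_j,L_j]$. Choose a finite sum $G'=\sum_l\eta_l\ot\eta_l'$ with $\|G-G'\|_1<\tau(e)/2$. By \eqref{eq:measure} and Chebyshev's inequality, there are $\varepsilon_\nu\to0$ such that the projections
\[
p_\nu=e\wedge\bigwedge_l\chi_{[0,\varepsilon_\nu]}(|V_\nu^*\eta_l|)
\]
satisfy $\tau(p_\nu)\to\tau(e)$. For $E_\nu=V_\nu R_{p_\nu}V_\nu^*$, we have $\|E_\nu\eta_l\|\le\varepsilon_\nu$. Lemma~\ref{lem:dim}, applied to $X^\nu$, now yields
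\[
\tau(p_\nu)\le|\Tr(GE_\nu)|+o(1)\le\tau(e)/2+o(1),
\]
a contradiction.
\end{proof}

\section{Generic perturbations}\label{sec:generic}

From now on, $\Lambda=\{1,\dots,n\}$ with $n\ge2$, and $\XX$ is a perturbation class on a separable infinite-dimensional space $\HH$. It is a Polish space. The \emph{finite part} of $X\in\XX$ is its restriction to $\HH_f$, the range of the largest finite central projection of $W^*(X)$.

\subsection{Regular tuples}

Call $X\in\XX$ \emph{regular} if, whenever $X^k\to X$, every contraction in $W^*(X)'$ is a weak limit of contractions $A_k\in W^*(X^k)'$. The first assertion below is an instance of Fort's theorem \cite{Fort}.

\begin{lemma}\label{lem:fort}
The regular tuples are comeager in $\XX$, and the irreducible tuples form a $G_\delta$ set.
\end{lemma}

\begin{proof}
The unit ball of $\mathcal B(\HH)$ is weakly compact and metrizable. Let $B$ range over the closures of the sets in a countable base. By compactness, $C_B=\{X:W^*(X)'\cap B\ne\varnothing\}$ is closed. A tuple lying on the boundary of no $C_B$ is regular. The reducible tuples form the union of those $C_B$ for which $B$ contains no scalar.
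\end{proof}

\begin{lemma}\label{lem:factor}
Let $X$ be regular. Then no $X_j$ has an eigenvector in $\HH_f$. If $\HH_f\ne0$, the finite part generates a type $\mathrm{II}_1$ factor.
\end{lemma}

\begin{proof}
Let $\N=W^*(X)$. We first show that for nonzero orthogonal projections $E_1,E_2\in\N'$, there is an operator $Y$ with
\begin{equation}\label{eq:Y}
0\ne Y=E_2YE_1,\qquad[X_1,Y]\text{ of finite rank},\qquad[X_j,Y]=0\quad(j\ge2).
\end{equation}
Take unit vectors $\beta\in E_1\HH$ and $\alpha\in E_2\HH$, and add $K_1=c(\alpha\ot\beta+\beta\ot\alpha)$ to $X_1$. For small $c>0$, regularity applied to $E_1$ gives $A$ in the perturbed commutant with $\langle A\alpha,\alpha\rangle\ne\langle A\beta,\beta\rangle$. Then $Y=E_2AE_1$ works, because $[X_1,Y]=E_2[A,K_1]E_1$ and
\[
\langle[A,K_1]\beta,\alpha\rangle=c\bigl(\langle A\alpha,\alpha\rangle-\langle A\beta,\beta\rangle\bigr)\ne0.
\]

Let $\xi$ be a unit eigenvector of $X_2$. For all but countably many $c$, it spans an eigenspace of $X_2+c\,\xi\ot\xi$. Regularity gives $\N'\xi=\mathbb C\xi$. Thus $\xi\ot\xi\in\N$, and $\N'$ acts by scalars on each eigenspace of $X_2$.

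Suppose that $\xi\in\HH_f$. Then $\N$ acts on $\overline{\N\xi}$ irreducibly and as a finite algebra, so this space is finite dimensional. Let $E_1$ project onto it, and let $E_2=1-E_1$. Each eigenspace of $X_2$ lies in $E_1\HH$ or in $E_2\HH$, and $E_1\HH$ is spanned by eigenvectors. Hence every $Y=E_2YE_1$ commuting with $X_2$ is zero, contrary to \eqref{eq:Y}. By symmetry, no $X_j$ has an eigenvector in $\HH_f$.

Suppose next that the projection onto $\HH_f$ is a sum of nonzero central projections $E_1,E_2$, and take $Y$ as in \eqref{eq:Y}. Fix a faithful normal tracial state on $\N|_{\HH_f}$. Some Borel function $w$ of $X_2$ is a Haar unitary for it. Then $w^k\to0$ weakly on $\HH_f$, and for $\alpha,\beta\in\HH_f$,
\[
\langle Y\beta,\alpha\rangle=\langle[Y,E_1]w^k\beta,w^k\alpha\rangle.
\]
Approximate $E_1$ in the tracial $2$-norm by positive contractions $g\in C^*(X)$. This norm is unitarily invariant and induces the strong topology on bounded sets. So replacing $E_1$ by $g$ changes the right side by an amount that is small uniformly in $k$. But $[Y,g]$ is compact, so $\langle[Y,g]w^k\beta,w^k\alpha\rangle\to0$. Thus $Y=0$, a contradiction. The finite part therefore generates a factor, which is diffuse by the first assertion.
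\end{proof}

In the next two lemmas, $X$ is regular with nonzero finite part $x$, and $\M=W^*(x)$. Then $z_X\HH=\HH_f$.

\begin{lemma}\label{lem:cont}
Let $\KK\subseteq\HH_f$ be a nonzero submodule, and let $\beta\in\HH_f$. If the perturbations $K^k$ vanish on $\KK$ and $\|K^k\|_1\to0$, then $h_{X+K^k}(\beta)\to h_X(\beta)$ in $L^1$.
\end{lemma}

\begin{proof}
By factoriality and \eqref{eq:lip}, we may assume that $\beta$ is a finite sum $\sum_iA_i\theta_i$, with $\theta_i\in\KK$ and unitaries $A_i\in W^*(X)'$. Choose contractions $A_{ik}\in W^*(X+K^k)'$ converging weakly, hence $*$-strongly, to $A_i$. The vectors $\beta_k=\sum_iA_{ik}\theta_i$ lie in $z_{X+K^k}\HH$ and tend to $\beta$. For every polynomial $p$,
\[
\tau\bigl(h_{X+K^k}(\beta_k)p(x)\bigr)=\sum_{i,l}\langle A_{lk}^*A_{ik}\theta_i,p(x)^*\theta_l\rangle.
\]
This tends to $\tau(h_X(\beta)p(x))$ uniformly for $\|p(x)\|\le1$. Apply Kaplansky's theorem and \eqref{eq:lip}.
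\end{proof}

\begin{lemma}\label{lem:invariant}
We have $m(X+K)>0$ for every finite-rank perturbation $K$.
\end{lemma}

\begin{proof}
Let $i\in\Lambda$, and let $\alpha\in\HH$ be orthogonal to a nonzero submodule of $\HH_f$. That submodule contains orthogonal submodules $\KK,\KK'$ of dimension $1/k$ for some $k$. Let $q_1,\dots,q_k\in\M$ be projections of trace $1/k$ with sum $1$.

Identify $\KK'$ with $L^2q_r$, and apply Lemma~\ref{lem:couple} with $\HH'=\HH\ominus\KK'$. The perturbation used there vanishes on $\KK$. By Lemma~\ref{lem:cont}, the resulting vector $\zeta$ tends to $q_r$ as $c\to0$. Summing over $r$, we solve $X_jY-Yx_j=\delta_{ij}\alpha\ot\zeta$ with $\zeta$ arbitrarily close to $\Omega$. Every vector of $\HH$ is a sum of two such vectors $\alpha$, so Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A common direct summand}

We use a compression device from \cite{F+}. Suppose that $X_1$ has a simple eigenvalue with unit eigenvector $v$. Let $X^\circ$ be the compression of $X$ to $v^\perp$, and let $v_j$ be the component of $X_jv$ in $v^\perp$. Both $v\ot v$ and the entries of $X^\circ$ belong to $W^*(X)$. Consequently,
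\begin{equation}\label{eq:irr}
X\text{ is irreducible if }v_2,\dots,v_n\text{ generate }v^\perp\text{ under }W^*(X^\circ).
\end{equation}
We also recall that a properly infinite algebra on a separable space has a dense set of cyclic vectors. Indeed, let $u_k$ be isometries in it with orthogonal ranges, and let $(\theta_k)$ be an orthonormal basis. The vectors $(1-\sum_{k>N}u_ku_k^*)\xi+\sum_{k>N}2^{-k}u_k\theta_{k-N}$ are cyclic and tend to $\xi$.

\begin{lemma}\label{lem:open}
If the irreducible tuples are not dense in $\XX$, then all tuples in some nonempty open set $\mathcal O\subseteq\XX$ have nonzero finite part.
\end{lemma}

\begin{proof}
If $\eta$ is a unit vector with $\langle X_1\eta,\eta\rangle>\max\sigma(X_1)-\varepsilon$, then the top of the spectrum of $X_1+\varepsilon\,\eta\ot\eta$ is an isolated simple eigenvalue. Having such an eigenvalue is an open condition. So there is a nonempty open set $\mathcal O$ of reducible tuples whose first entries have a simple eigenvalue.

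Suppose that $X\in\mathcal O$ has zero finite part. Let $z$ be the largest finite central projection of $W^*(X^\circ)$. Inside the range of $z$, take the orthogonal complement of the space generated by $zv_2,\dots,zv_n$. It reduces $X$, and $X=X^\circ$ generates a finite algebra on it, so it is zero. A small rank-two perturbation of $X_2$ makes $(1-z)v_2$ cyclic for $(1-z)W^*(X^\circ)$, without changing $X^\circ$ or $zv_2$. By \eqref{eq:irr}, this gives an irreducible tuple in $\mathcal O$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:common}
If the irreducible tuples are not dense in $\XX$, then there are a tuple $x$ generating a type $\mathrm{II}_1$ factor and $c>0$ such that $m\ge c$ on $\XX$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be a countable additive group of finite-rank perturbations that is dense in trace norm. The set $\mathcal G$ of all $X$ such that $X+\mathcal D$ consists of regular tuples is comeager and $\mathcal D$-invariant. Each $X\in\mathcal G$ has a $\mathcal D$-translate in $\mathcal O$. By Lemmas~\ref{lem:factor} and~\ref{lem:invariant}, the finite part of $X$ generates a type $\mathrm{II}_1$ factor, and its joint distribution $\tau_X$ is constant on $\mathcal D$-orbits.

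Fix a monomial $p$ and an open set $U\subseteq\mathbb C$. For $X\in\mathcal G$, we have $\tau_X(p)\in U$ exactly when some density matrix $\rho$ is tracial on the polynomials in $X$ and satisfies $\Tr(\rho\,p(X))\in U$. This condition defines an analytic subset of $\XX$, which has the Baire property \cite[Theorem~21.6]{Kec}. Since $\mathcal D$ has dense orbits, every invariant set with the Baire property is meager or comeager \cite[Theorem~8.46]{Kec}. Hence $\tau_X$ is constant on a comeager set. Let $x$ have this distribution.

Let $(\theta_l)$ be an orthonormal basis of $\HH$. Let $C_{kl}$ be the set of $X\in\XX$ admitting a contractive intertwiner $Y\colon L^2\to\HH$ with $|\langle Y\Omega,\theta_l\rangle|\ge1/k$. These sets are closed by weak compactness, and their union is comeager. So some $C_{kl}$ has nonempty interior. On it, $m\ge\|Y\Omega\|^2\ge k^{-2}$. Apply Proposition~\ref{prop:global}.
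\end{proof}

\begin{proposition}\label{prop:C}
Let $x$ be as in Proposition~\ref{prop:common}. Then no $x_j$ has an eigenvalue, and there is a nonzero projection $e\in\M$ such that, for perturbations $K$ on $L^2\oplus L^2e$,
\begin{equation}\label{eq:C}
\|h_{x+K}(\Omega\oplus0)-1\|_{L^1}\to0\qquad\text{as }\|K\|_1\to0.
\end{equation}
\end{proposition}

\begin{proof}
Fix a unit vector $v\in\HH$. The compressions of the members of $\XX$ to $v^\perp$ form a perturbation class. Let $X^\circ$ be regular in it. Since $0\oplus X^\circ\in\XX$, we have $m(X^\circ)>0$. By Lemma~\ref{lem:factor}, the finite part of $X^\circ$ is a representation of $\M$, and no $x_j$ has an eigenvalue.

If $m(X^\circ)\le1$, then both the finite and the properly infinite summand of $W^*(X^\circ)$ are cyclic, and so is their sum. We could then extend $X^\circ$ to a member of $\XX$ with first entry $(1+\|X_1^\circ\|)\oplus X_1^\circ$ and with $v_2$ cyclic. This tuple would be irreducible by \eqref{eq:irr}, contrary to $m>0$.

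Hence $m(X^\circ)>1$. So the finite part contains $L^2\oplus L^2e\oplus\KK$ with $e\ne0$ and $\KK\ne0$, and Lemma~\ref{lem:cont} gives \eqref{eq:C}.
\end{proof}

\section{Construction of a dual system}\label{sec:dual}

In the first two subsections, $x$ satisfies the conclusions of Proposition~\ref{prop:C}.

\subsection{Approximate solutions at all scales}

We amplify a perturbation of a small module and use factoriality to spread its effect over the trace vector. This turns \eqref{eq:C} into a scale-invariant estimate.

\begin{lemma}\label{lem:scale}
There are $\kappa\in(0,1)$ and $C>0$ with the following property. For all projections $p,q\in\M$ with $0<s=\tau(p)\le t=\tau(q)\le\kappa$, there are $Y\in\mathcal B(L^2)$ and $\zeta\in L^2$ such that
\[
[x_j,Y]=\delta_{j1}\,p\ot\zeta,\qquad\|Y\|\le C\sqrt{s/t},\qquad\|\zeta-q\|_2^2\le2^{-10}t.
\]
\end{lemma}

\begin{proof}
Choose $\kappa$ with $4\kappa\le\tau(e)$ and $80\sqrt\kappa\le2^{-10}$. Choose $\varepsilon>0$ so that the norm in \eqref{eq:C} is at most $\kappa^2$ when $\|K\|_1\le\varepsilon$.

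Suppose that $\dim\KK\le\tau(e)$, that $\xi'\in\KK$, and that $f=h_x(\xi')$ is a projection. Then $\KK$ embeds in $L^2f\oplus L^2e$ with $\xi'\mapsto f\oplus0$. Extending a perturbation $K$ on $\KK$ by zero, we get $h_{x+K}(\Omega\oplus0)=h_{x+K}(\xi')+1-f$. Hence
\begin{equation}\label{eq:proj}
\|h_{x+K}(\xi')-h_x(\xi')\|_{L^1}\le\kappa^2\qquad\text{if }\|K\|_1\le\varepsilon.
\end{equation}

On $\KK_0=L^2p\oplus L^2q$, let $K_j^0=\delta_{j1}c(p\ot q+q\ot p)$, where $c=\varepsilon\sqrt{t/s}$ and the vectors $p,q$ lie in their respective summands. Put $h=h_{x+K^0}(q)$. By Lemma~\ref{lem:couple}, it suffices to prove $\|q-h\|_{L^1}\le80\sqrt\kappa\,t$; then $C=1/\varepsilon$ works.

Let $N=\lceil\kappa/t\rceil$ and $\lambda=Nt\in[\kappa,2\kappa]$. Let $K$ be the direct sum of $N$ copies of $K^0$, acting on $\KK=\KK_0^N$. Then $\dim\KK\le\tau(e)$ and $\|K\|_1=2\varepsilon\lambda\le\varepsilon$. Let $a=\supp(q-h)_+$. Since $(q-h)_+\le aqa$, we have $\tau(a)\le t$. Put $y=q+a+h$ and $y'=q+a$, so that $\tau(y)\le3t$ and $\tau(y')\le2t$.

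\emph{Choice of unitaries.} Let $w\in W^*(x_2)$ be a Haar unitary, and let $\mathbb E$ be the trace-preserving expectation onto $\{w\}'\cap\M$. By the theorems of Dixmier and Kaplansky, there is a finite list of unitaries $u=\exp(\mathbf iP(x))$, with $P$ a self-adjoint polynomial, over which the average of $u\mathbb E(y)u^*$ has $L^1$-distance less than $t^2/2$ from $\tau(y)$.

Let $g=uw^k$, with $u$ uniform in this list and $k$ independently uniform in $(k_0,2k_0]$. For large $k_0$, the mean ergodic theorem gives the same bound for the mean of $gyg^*$. For an independent copy $g'$, the mean of $\tau(gyg^*g'y'g'^*)$ is then at most $7t^2$. So there are unitaries $g_1,\dots,g_N$ of this form with
\begin{equation}\label{eq:cross}
\sum_{r\ne r'}\tau(g_ryg_r^*\,g_{r'}y'g_{r'}^*)\le7\lambda^2.
\end{equation}
Let $\xi=(g_rq)_{r=1}^N\in\KK$. The operators $\exp(\mathbf iP(x+K^0))-\exp(\mathbf iP(x))$ are compact, and $w^kq\to0$ weakly. Thus, for large $k_0$, each $g_rq=uw^kq$ is close to $\exp(\mathbf iP(x+K^0))w^kq$. Since $K_2^0=0$, the value of $h_{x+K^0}$ at the latter vector is $g_rhg_r^*$. Taking $k_0$ large enough, we obtain
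\begin{equation}\label{eq:far}
\Bigl\|h_{x+K}(\xi)-\sum_rg_rhg_r^*\Bigr\|_{L^1}\le\kappa^2.
\end{equation}

\emph{The estimate.} Put
\[
S=\sum_rg_rqg_r^*=h_x(\xi),\qquad b=\sum_rg_rag_r^*,\qquad\Delta=\sum_rg_r(q-h)g_r^*.
\]
Any finite sum $Q$ of projections satisfies $\|Q-\supp Q\|_2^2\le\tau(Q^2)-\tau(Q)$. So \eqref{eq:cross} gives
\[
\|S-\supp S\|_2^2\le7\lambda^2,\qquad\|(b-1)_+\|_2^2\le7\lambda^2,\qquad\|S\|_2^2\le8\lambda.
\]
Identify $\overline{\M\xi}$ with $L^2\supp S$ by $\xi\mapsto S^{1/2}$, and let $\xi'$ correspond to $\supp S$. Then $\|\xi-\xi'\|\le\sqrt7\lambda$ and $\|\xi\|,\|\xi'\|\le\sqrt\lambda$. By \eqref{eq:lip}, \eqref{eq:proj} and \eqref{eq:far},
\[
\|\Delta\|_{L^1}\le2\kappa^2+4\sqrt7\lambda^{3/2}\le13\lambda^{3/2}.
\]
Use \eqref{eq:cross} again, together with $\Delta\le S$ and $b=\min(b,1)+(b-1)_+$. This gives
\[
N\tau((q-h)_+)-7\lambda^2\le\tau(\Delta b)\le\|\Delta\|_{L^1}+\|S\|_2\|(b-1)_+\|_2\le21\lambda^{3/2}.
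\]
Since $\tau(h)\le t$, we conclude that $\|q-h\|_{L^1}\le2\tau((q-h)_+)\le56\sqrt\lambda\,t\le80\sqrt\kappa\,t$.
\end{proof}

\subsection{Duality and interpolation}

To remove the error $\zeta-q$, we adapt restricted weak-type interpolation with exceptional sets, as used in \cite{MTT}.

\begin{proposition}\label{prop:dual}
The tuple $x$ has a dual system.
\end{proposition}

\begin{proof}
By symmetry, it is enough to construct $T_1$. Let $Z_1,\dots,Z_n$ lie in the span of $\{a\ot b:a,b\in\M\}$, and put $G=\sum_j[Z_j,x_j]$. For bounded $Y$,
\begin{equation}\label{eq:pair}
\Tr(GY)=\sum_j\Tr(Z_j[x_j,Y]).
\end{equation}
We shall prove that $|\langle Z_1\Omega,\Omega\rangle|\le C'\|G\|_1$, with $C'$ independent of $Z$. The Hahn--Banach theorem then gives a bounded $T$ with $\Tr(GT)=\Tr(Z_1P_\Omega)$ for all $Z$. By \eqref{eq:pair}, $[x_j,T]=\delta_{j1}P_\Omega$, and we take $T_1=(T-T^*)/2$.

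Assume that $\|G\|_1\le1/2$. Write $G=\sum_i\alpha_i\ot\beta_i$ so that $g=\sum_i(\alpha_i^*\alpha_i+\beta_i^*\beta_i)$ satisfies $\tau(g)\le1$. Let $e_0=\chi_{[0,1]}(g)$, let $e_k=\chi_{(4^{k-1},4^k]}(g)$ for $k\ge1$, and let $t_k=\tau(e_k)$. Then $\sum_k4^kt_k\le5$. For $a\in\M e_k$ and $b\in\M e_l$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\Tr(GR_aYR_b^*)|\le\|Y\|\tau(aga^*)^{1/2}\tau(bgb^*)^{1/2}\le2^{k+l}\|Y\|\|a\|_2\|b\|_2.
\end{equation}

Fix $k,l$, and put $\psi(s,t)=(st\min(s,t))^{1/3}$. Let $A$ be the least constant such that
\[
|\langle Z_1a,b\rangle|\le A\,2^{k+l}\psi(s,t)
\]
whenever $0<s,t\le\kappa$ and $a\in\M e_k$, $b\in\M e_l$ are contractions whose supports have trace at most $s$ and $t$, respectively. It is finite, because the left side is at most a constant times $\|a\|_{L^1}\|b\|_{L^1}\le st\le\psi(s,t)$.

Take such $a,b$, and suppose first that $s\le t$. Choose projections $p,q$ of traces $s,t$ with $pa=a$ and $qb=b$. Let $Y,\zeta$ be given by Lemma~\ref{lem:scale}. Put $\theta=(q-\zeta)b$ and $f=\chi_{(1/4,\infty)}(|\theta|)$. Then $f\le e_l$, $\tau(f)\le16\|\theta\|_2^2\le t/64$, and
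\[
b=\zeta b(1-f)+\theta(1-f)+bf.
\]
We estimate the three contributions to $\langle Z_1a,b\rangle$. By \eqref{eq:pair} and \eqref{eq:CS},
\[
|\langle Z_1a,\zeta b(1-f)\rangle|=|\Tr(GR_aYR_{b(1-f)}^*)|\le C2^{k+l}s\le C2^{k+l}\psi(s,t).
\]
The element $\theta(1-f)\in\M e_l$ has norm at most $1/4$ and support of trace at most $t$. The contraction $bf\in\M e_l$ has support of trace at most $t/64$, and $\psi(s,t/64)\le\psi(s,t)/4$. So each of these two terms contributes at most $\frac14A2^{k+l}\psi(s,t)$.

If $s>t$, exchange the roles of $a$ and $b$ and use $-Y^*$ in place of $Y$. Altogether $A\le C+A/2$, so $A\le2C$.

Split each $e_k$ into $r=\lceil1/\kappa\rceil$ projections of equal trace. We obtain
\[
|\langle Z_1\Omega,\Omega\rangle|\le2Cr\sum_{k,l}2^{k+l}\psi(t_k,t_l).
\]
For $k\ge l$,
\[
2^{k+l}\psi(t_k,t_l)\le2^{-(k-l)/3}(4^kt_k)^{2/3}(4^lt_l)^{1/3}\le2^{-(k-l)/3}(4^kt_k+4^lt_l).
\]
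Hence the double sum is bounded by an absolute constant.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
In case (b), every member of $\XX$ is reducible, so the two cases are exclusive. If the irreducible tuples are dense, then (a) holds by Lemma~\ref{lem:fort}. Otherwise take $x$ and $c$ from Proposition~\ref{prop:common}, and represent $x$ on a module of dimension $c$. Then $x$ is unitarily equivalent to a direct summand of every member of $\XX$. It has a dual system by Propositions~\ref{prop:C} and~\ref{prop:dual}. By Lemma~\ref{lem:factor}, any tuple as in (b) has the same distribution as the finite part of a fixed regular tuple. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Clearly (ii) implies (i).

Assume (i). Since $x$ generates a factor, the tuple given by Proposition~\ref{prop:common} has the distribution of $x$. Thus $x$ has a dual system, and by \eqref{eq:C}, $h=h_{x+K}(\Omega)\to1$ as $\|K\|_1\to0$. Since
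\[
m(x+K)\ge\tau(\supp h)\ge1-\|h-1\|_{L^1},
\]
Proposition~\ref{prop:global} gives $m\ge1$ on the whole class. This is (ii).

To prove rigidity, we may assume that the $B_k$ are self-adjoint with $\|B_k\|\le1/2$. The unitaries $U_k=B_k+\mathbf i(1-B_k^2)^{1/2}$ satisfy $\|[x_j,U_k]\|_1\to0$, by the binomial series. Hence
\[
(U_k\Omega)(U_k\Omega)^*=h_{U_k^*xU_k}(\Omega)\to1\quad\text{in }L^1.
\]
By polar decomposition, the distance from $U_k\Omega$ to the unitary group of $\M$ tends to zero. The same holds for $U_k^*\Omega$, and $B_k=(U_k+U_k^*)/2$. This proves (iii).

Now assume (iii). Consider perturbations $K$ whose entries are finite sums of operators $\pm a\ot a$ with $a\in\M$. We claim that, for some $\varepsilon>0$, every such $K$ with $\|K\|_1<\varepsilon$ admits a contractive intertwiner $Y$ for $x+K$ with $|\omega(Y)|\ge\varepsilon$.

Otherwise, let $K^k$ be a counterexample for $\varepsilon=1/k$. Lemma~\ref{lem:count}, with the operators $R_aT_j$, gives isometric intertwiners $V_k$ for $x+K^k$. They satisfy $\|[x_j,V_k]\|_1\to0$. Rigidity gives a bounded sequence $a_k\in\M$ with $\omega(R_{a_k}^*V_k)=\langle V_k\Omega,a_k\rangle\to1$. By \eqref{eq:almost}, the uniformly bounded intertwiners $V_kR_{a_k}^*$ satisfy $\omega(V_kR_{a_k}^*)\to1$. This contradicts the choice of $K^k$.

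By density and weak compactness, the claim extends to all $K$ with $\|K\|_1<\varepsilon$. All these tuples $x+K$ are reducible, so (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The first assertion follows from Lemma~\ref{lem:examples} and Theorem~\ref{thm:KR}. Suppose that the generic perturbation of $x$ is not irreducible. By Theorem~\ref{thm:dich} and factoriality, $x$ has a dual system. For an interval $I$ with midpoint $c$, the projection $p=\chi_I(x_j)$ satisfies
\[
\tau(p)^2=\langle[x_j-c,T_j]p,p\rangle\le|I|\,\|T_j\|\,\tau(p).
\]
Thus the distribution of $x_j$ has a density bounded by $\|T_j\|$.
\end{proof}

\end{document}
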